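# On the sparsest edge-maximal graphs in minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a finite set $\mathcal H$ of graphs, let $M^+_{\mathcal H}(n)$ and $M^-_{\mathcal H}(n)$ be the largest and smallest numbers of edges in an $n$-vertex edge-maximal graph with no minor in $\mathcal H$. Kapadia and Norin proved that $M^+_{\mathcal H}(n)/n$ always has a rational limit. We show that, in contrast, every real number $x\ge2$ computable in polynomial time, such as $\sqrt5$, $e$ or $\pi$, is the limit of $M^-_{\mathcal H}(n)/n$ for some $\mathcal H$. It follows that the linear impurity parameter of McDiarmid and Przykucki can be transcendental, and that no algorithm decides whether it is rational. The proof makes edge-maximality enforce the matching rules of a set of Wang tiles.

## 1 Introduction

For a set $\mathcal H$ of graphs, let $\mathrm{Ex}(\mathcal H)$ be the class of graphs with no minor in $\mathcal H$. By the theorem of Robertson and Seymour [11], every minor-closed class has this form with $\mathcal H$ finite. We assume throughout that $\mathcal H$ is non-empty and that each of its members has an edge. Graphs are simple unless stated otherwise, and $v(G)$ and $e(G)$ count the vertices and edges of $G$.

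A graph in $\mathrm{Ex}(\mathcal H)$ is *edge-maximal* if adding any missing edge takes it out of the class. Let $M^+_{\mathcal H}(n)$ and $M^-_{\mathcal H}(n)$ be the largest and smallest values of $e(G)$ over the edge-maximal graphs on $n$ vertices. Following McDiarmid and Przykucki [9], put
$$\mathrm{gap}_{\mathcal H}(n)=M^+_{\mathcal H}(n)-M^-_{\mathcal H}(n),\qquad \mathrm{limp}(\mathcal H)=\liminf_{n\to\infty}\frac{\mathrm{gap}_{\mathcal H}(n)}{n}.$$

The general form of $M^+_{\mathcal H}$ is well understood. Mader [8] showed that it is $O(n)$. Eppstein [3] proved that the limits of $M^+_{\mathcal H}(n)/n$ form a well-ordered set, and asked whether they are all rational. Kapadia and Norin [5] showed that they are: for each $\mathcal H$ there is a rational $\Delta_{\mathcal H}$ such that
$$M^+_{\mathcal H}(n)-\Delta_{\mathcal H}\,n\ \text{ is eventually periodic.}\tag{1}$$
They also showed that graphs of bounded pathwidth attain the density $\Delta_{\mathcal H}$.

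The function $M^-_{\mathcal H}$, also called the saturation number for minors, has received less attention. McDiarmid and Przykucki [9] proved that $M^-_{\mathcal H}(n)/n$ converges when the excluded minors are 2-connected, and that the gap is bounded or linear for a single connected excluded minor. They also determined several densities, including $11/6$ for $K_5$. Aires [1] gave general bounds, and sparse constructions for $K_6$, $K_7$ and $K_8$. All the exact values in these papers are rational, so one might expect an analogue of (1). Our main theorem shows that there is none.

Call a real number *polynomial-time computable* if it can be approximated to within $2^{-j}$ in time polynomial in $j$. Examples include $e$, $\pi$ and all real algebraic numbers.

**Theorem 1.** *For every polynomial-time computable real $x\ge2$ there is a finite set $\mathcal H$ of graphs such that*
$$xn-O(1)\ \le\ M^-_{\mathcal H}(n)\ \le\ xn+O(\sqrt n).$$
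*If $2<x<3$ then the graphs in $\mathcal H$ may be taken to be connected.*

Some restriction on $x$ is necessary, since there are only countably many minor-closed classes. The theorem shows that the limits of $M^-_{\mathcal H}(n)/n$ are dense in $[2,\infty)$, so Eppstein's theorem has no analogue either. There are two consequences for linear impurity.

**Theorem 2.** *For every polynomial-time computable real $y$ there is a finite set $\mathcal H$ of connected graphs such that $\mathrm{limp}(\mathcal H)-y$ is rational. In particular, $\mathrm{limp}(\mathcal H)$ can be transcendental.*

**Theorem 3.** *No algorithm decides, given a finite set $\mathcal H$ of connected graphs, whether $\mathrm{limp}(\mathcal H)$ is rational.*

Here is the idea. We glue gadgets representing tiles to the faces of a triangulation, and gadgets representing colours to its edges. Each colour gadget lowers the density slightly. A minor-closed class cannot forbid a colour to sit beside the wrong tile, since contraction brings distant gadgets together. It can, however, *permit an extra edge* in that situation, and then the mismatch cannot occur in an edge-maximal graph. So minimising the number of edges becomes a weighted tiling problem, in which errors have a fixed finite cost and the triangulation is arbitrary.

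We treat this tiling problem first, for abstract configurations in Section 2 and for triangulations in Section 3. In Section 4 we define the minor-closed class and exhibit sparse edge-maximal graphs in it, and in Section 5 we bound the number of edges in all its edge-maximal graphs from below. Section 6 completes the proofs of the three theorems, and Section 7 contains some open problems.

## 2 Wang tiles with a prescribed average value

In this section we construct tiles which force a given average value, with a bounded loss for each error.

A *Wang tile* is a unit square with coloured sides. A tiling of a rectangle is *valid* if adjacent tiles agree on their common side. Given a finite tile set $\tau$, a *$\tau$-configuration* is a finite set $X$ of *cells*, each holding a tile of $\tau$, together with two permutations $R$ and $U$ of $X$ ("right" and "up").

A cell $y$ is a *clash* if its right colour differs from the left colour of $Ry$, or its top colour differs from the bottom colour of $Uy$. It is a *twist* if $RUy\ne URy$.

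**Lemma 4.** *Let $(\alpha_p)$ be a bounded sequence of reals such that $\alpha_p$ can be approximated to within $2^{-j}$ in time polynomial in $p+j$. For each sufficiently large $p$ there is a set $\tau$ of at most $2^{5p}$ Wang tiles, with integer values satisfying $|\mathrm{val}(t)-\alpha_p|\le3$, such that the following hold.*

*(a) In every $\tau$-configuration with $c$ clashes and $w$ twists, the sum of $\mathrm{val}-\alpha_p$ over the cells is at least $-4(c+w)$.*

*(b) For some constant $C$ there are valid tilings of arbitrarily large squares in which, for every $b$, the sum of $\mathrm{val}-\alpha_p$ over the bottom-left $b\times b$ subsquare is at most $Cb$.*

We use the fixed-point method with variable zoom factor of Durand, Romashchenko and Shen [2]. We repeat each simulated tile many times, so that it can be read far from a given error. Bounds linear in the number of errors were proved for Robinson's tiles on $\mathbb Z^2$ by Miękisz [10] and by Watson and Cubitt [12], who used them to encode computations in ground state energy densities. Here we must prescribe the density exactly, and also allow twists.

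Write $\alpha=\alpha_p$, and for $k\ge0$ put
$$s_k=2^{p+k},\qquad m_k=s_k^2,\qquad L_0=1,\qquad L_{k+1}=m_kL_k.$$
Fix integers $A_k$, computable in time polynomial in $p+k$, with $|A_k-\alpha L_k^2|\le1$. We define tile sets $\tau_0,\tau_1,\dots$, writing $s=s_k$ and $m=m_k$ when $k$ is understood.

A tile of $\tau_k$ consists of a *position* in $\{0,\dots,m-1\}^2$, an integer *total* $T$ with $|T-A_{k+1}|\le2$, and a *signal* on each side. The permitted signals are specified in Lemma 5. A side is *outer* if it lies on the boundary of the $m\times m$ square of positions, and *inner* otherwise. The colour of a side records its location modulo $m$, its signal and, if the side is inner, the total. Thus matching tiles have adjacent positions modulo $m$, and have equal totals across inner sides.

Number the positions $0,\dots,m^2-1$ along a snake, which traverses the rows from bottom to top in alternating directions. A tile whose position has number $\ell$ receives the value
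$$\mathrm{val}=\lfloor(\ell+1)T/m^2\rfloor-\lfloor\ell T/m^2\rfloor .\tag{2}$$
(Balanced sequences of this kind also appear in Kari's tiles [6].) Since $|T/m^2-A_k|\le1+3/m^2\le2$, this value is within $2$ of $A_k$, and so within $3$ of $\alpha L_k^2$.

A *brick* is a valid $s\times s$ tiling whose bottom-left position has both coordinates divisible by $s$. All its tiles have the same total.

**Lemma 5.** *For large $p$, the permitted signals can be chosen, from an alphabet independent of $p$ and $k$, so that each $\tau_k$ is non-empty and each brick of $\tau_k$ displays a tile of $\tau_{k+1}$, with the following properties.*

*(i) The value of the displayed tile is the total of the brick.*

*(ii) Two bricks matching along an inner side display the same tile. Two bricks matching along an outer side display tiles which match along the corresponding side.*

*(iii) Any valid $\tau_{k+1}$-tiling becomes a valid $\tau_k$-tiling when each tile $t$ is replaced by a suitable $m\times m$ block whose values sum to $\mathrm{val}(t)$.*

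*Proof.* Encode the tiles and colours of $\tau_{k+1}$ by binary words of length $q=O(p+k)$, storing a total as its difference from $A_{k+2}$. Use coordinates modulo $s$ inside a brick. On each side of the brick, the first $q$ signals (from the left or the bottom) are bits and the others are blank. So each side carries a word.

Inside the brick, signals have five tracks. Four of them copy bit $i$ of each side word to the cell $(i,0)$. The bottom bit is already there, the top bit travels down column $i$, and the left and right bits travel along row $i$ to $(i,i)$ and then down column $i$.

The fifth track is the usual tiling by the space-time diagram of a fixed universal Turing machine, confined to the brick, with time running upwards. The head starts at $(0,0)$, and the machine must have accepted by the top row. The initial tape holds, in parallel:

- the four side words;
- an arbitrary $q$-bit word, the *guess*;
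- a prescribed string, listing a program $P$, the numbers $p$, $k$ and $T-A_{k+1}$, and which sides of the brick are outer.

The machine runs $P$ with this whole tape as input.

For any $P$ these rules define the sets $\tau_k$. Given $P$, $p$ and $k$, membership of $\tau_k$ can be tested in polynomial time *without running $P$*. The test needs only arithmetic on the position, a fixed finite table, and at most one symbol of the prescribed string.

Now let $P$ be the program which, using the program text on the tape to define $\tau_{k+1}$, accepts exactly when:

- the guess encodes a tile $t\in\tau_{k+1}$ with $\mathrm{val}(t)=T$;
- the word on each inner side is $t$;
- the word on each outer side is the colour of $t$ on that side.

The length of the input and the running time are polynomial in $p+k$. So for large $p$ the computation fits into a brick for every $k$. Let a brick display its guess. Then (i) and (ii) are immediate. For (iii), fill each brick of the block with the accepting run on the guess $t$, and note that the values (2) telescope. Finally, $\tau_k$ is non-empty, since an interior position away from the wires may hold an idle blank tape cell. ∎

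For a $\tau_k$-configuration $Z$, let $\Phi(Z)$ be the sum of $\mathrm{val}-\alpha L_k^2$ over its cells. The next lemma passes from one level to the next. Twists may persist, but most clashes disappear, and only clashes cause a substantial loss.

**Lemma 6.** *Let $Z$ be a $\tau_k$-configuration on $X$ with $c$ clashes and $w$ twists, and put $\epsilon=12(c+w)/s$. There is a random $\tau_{k+1}$-configuration $Z'$, on a set $X'$ and with $c'$ clashes and $w'$ twists, such that*
$$\mathbb E|X'|=|X|/m^2,\quad \mathbb Ec'\le3\epsilon,\quad \mathbb Ew'\le w+3\epsilon,\quad \Phi(Z)\ge\mathbb E\Phi(Z')-3c-4\epsilon .$$

*Proof.* For $y\in X$ write $y_{i,j}=R^iU^jy$. We always have $Ry_{i,j}=y_{i+1,j}$ and $Uy_{0,j}=y_{0,j+1}$. If $y_{i,j}$ is not a twist, then
$$Uy_{i,j}=y_{i,j+1}\iff Uy_{i+1,j}=y_{i+1,j+1}.\tag{3}$$
Call $y$ *sound* if no $y_{i,j}$ is a clash or a twist for $(i,j)$ in either of the strips
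$$[-s,m+s]\times[-s,s],\qquad [-s,s]\times[-s,m+s].$$
By (3), the cells $y_{i,j}$ then give a valid tiling of each strip. Each map $y\mapsto y_{i,j}$ is a permutation, and each strip has at most $6ms$ points. Hence at most $12ms(c+w)=\epsilon m^2$ cells are unsound.

Choose a position uniformly at random, and let $X'$ be the set of cells with that position. The expected number of unsound cells in $X'$ is at most $\epsilon$. For sound $y\in X'$ put $R'y=R^my$ and $U'y=U^my$, both of which lie in $X'$. Give $y$ the tile displayed by the brick containing $(0,0)$. Extend $R'$ and $U'$ to permutations of $X'$, and give the unsound cells arbitrary tiles. This defines $Z'$.

Suppose that $y$, $R'y$ and $U'y$ are all sound. In expectation this excludes at most $3\epsilon$ cells of $X'$. By (3), $(R'y)_{i,j}=y_{m+i,j}$ for $|i|,|j|\le s$. The row of bricks from $(0,0)$ to $(m,0)$ crosses exactly one outer side, so the new tiles at $y$ and $R'y$ match by Lemma 5(ii). The same holds vertically, and so $y$ is not a clash of $Z'$.

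Again by (3), such a cell $y$ is a twist of $Z'$ only if some $y_{i,j}$ with $0\le i,j<m$ is a twist of $Z$. At most $m^2w$ cells of $X$ have this property, and hence at most $w$ cells of $X'$ in expectation. This proves the bounds on $c'$ and $w'$.

For the last inequality, rewrite (2) using fractional parts:
$$\mathrm{val}-T/m^2=\{\ell T/m^2\}-\{(\ell+1)T/m^2\}.$$
Sum over $X$. The negative term at $y$ vanishes if $\ell=m^2-1$. Otherwise it cancels the positive term at the next cell along the snake (one of $Ry$, $R^{-1}y$, $Uy$), provided that the two tiles match. No positive term is used twice, and the match fails for at most $3c$ cells. Therefore
$$\Phi(Z)\ge\sum_{y\in X}\frac{T(y)-\alpha L_{k+1}^2}{m^2}-3c=\mathbb E\sum_{y\in X'}\bigl(T(y)-\alpha L_{k+1}^2\bigr)-3c .$$
The value of the new tile at $y$ equals $T(y)$ if $y$ is sound, and is within $4$ of it in any case. ∎

*Proof of Lemma 4.* Take $\tau=\tau_0$, which has $O(m_0^2)=O(2^{4p})$ tiles, and assume $p\ge10$.

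For (a), start from a configuration $Z_0$ on $X$ and apply Lemma 6 repeatedly, obtaining $Z_1,Z_2,\dots$. Let $f_k$ be the expected number of clashes plus twists in $Z_k$. Then $f_{k+1}\le(1+72/s_k)f_k$. Since $\sum_k1/s_k\le2^{-9}$, we have $f_k\le2f_0$ for all $k$. The expected number of clashes in $Z_{k+1}$ is at most $36f_k/s_k$. Thus
$$\Phi(Z_0)\ \ge\ \mathbb E\Phi(Z_k)-3f_0-\sum_{j\ge0}\frac{(108+48)f_j}{s_j}\ \ge\ -\frac{3|X|}{L_k^2}-4f_0 .$$
Now let $k\to\infty$.

For (b), take one tile of $\tau_K$, with $K$ large, and apply Lemma 5(iii) $K$ times. Each square of side $L_k$ arising from a tile of $\tau_k$ contributes at most $3$ to the sum. Partition the bottom-left $b\times b$ subsquare into maximal squares of this kind. Those of side $L_k$ lie within distance $L_{k+1}$ of its top or right side, so there are at most $2bL_{k+1}/L_k^2=2bm_k/L_k$ of them. Since $\sum_km_k/L_k$ converges, (b) follows. ∎

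## 3 Tiling triangulations of the sphere

In this section we transfer Lemma 4(a) to triangulations of the oriented sphere. A single triangle, with its two faces, counts as a triangulation.

Cut each Wang tile $t$ along its rising diagonal into a lower *half-tile* $t^-$ and an upper half-tile $t^+$. Direct horizontal sides to the right, and vertical sides and diagonals upwards. Give the diagonal a new colour, unique to $t$, and treat horizontal and vertical colours as distinct. Each side of a half-tile is now a coloured arrow.

A *partial tiling* of a triangulation places half-tiles on some of its faces, preserving orientation. An edge is *matched* if both its faces are tiled and they give it the same coloured arrow.

**Lemma 7.** *Let $\tau$ be as in Lemma 4 and let $\eta>0$. Suppose that the half-tiles have weights $\omega$ with $|\omega|\le4\eta$ and*
$$\omega(t^-)+\omega(t^+)=\eta\,(\mathrm{val}(t)-\alpha_p).$$
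*Then every partial tiling with $D$ unmatched edges has total weight at least $-200\eta D$.*

*Proof.* A matched edge has a lower half-tile on one side and an upper half-tile on the other. Suppose that all the edges at a vertex are matched. Then the six kinds of corner of half-tiles follow one another around it in the same cyclic order as in the plane grid, so its degree is a multiple of $6$. Call such a vertex *flat* if its degree is exactly $6$.

Let $Y$ be the set of ends of unmatched edges, so that $|Y|\le2D$. Each other non-flat vertex has $\deg-6\ge\deg/2$. By Euler's formula $\sum(\deg-6)<0$, so the degrees of the non-flat vertices sum to at most $12|Y|\le24D$.

Let the cells be the matched diagonals, each with its two faces and its Wang tile. If the right side of a cell $y$ is matched and the face beyond it belongs to a cell, let $Ry$ be that cell. Define $Uy$ likewise, and extend these two injections to permutations.

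Suppose that all corners of $y$ are flat. Then $Ry$, $Uy$, $URy$ and $RUy$ were defined before the extension, and the last two coincide because the top-right corner of $y$ has degree $6$. So $y$ is neither a clash nor a twist.

Hence there are at most $24D$ clashes and at most $24D$ twists, and by Lemma 4(a) the cells have total weight at least $-192\eta D$. At most $2D$ half-tiles lie in no cell, and they have total weight at least $-8\eta D$. ∎

## 4 The minor-closed class of a tile set

In this section we associate a minor-closed class with any set of Wang tiles. To *glue* a graph to another is to take their union, when their common vertices form a (possibly empty) clique in both. No edges are deleted, so each part is an induced subgraph of the result.

The *types* are the half-tiles and the colours of their arrows. Number them $1,\dots,J$, and number the corners of each half-tile $1,2,3$. Suppose that we are given an integer $h\ge7$, and for each type $j$ a *size* $(v_j,e_j)\in\mathbb Z^2$, such that
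$$v_j-h+3>10J,\qquad 5h-15\ \le\ e_j-2v_j+2h-3\ \le\ \binom h2-2 .\tag{4}$$

Fix a graph on $\{1,\dots,h\}$ with $e_j-2v_j+2h-3$ edges, in which each of $1,\dots,5$ is adjacent to all other vertices. A *gadget* of type $j$ consists of this *core* together with some *ears*. For $1\le i\le4$, an ear of class $i$ is a new vertex adjacent just to $i$ and $5$. The numbers of ears in the four classes may not exceed the *quotas*
$$j,\qquad 2J,\qquad 4J-j,\qquad v_j-h+3-6J .$$
The first three quotas are strictly increasing, are less than $4J$, have sum $6J$, and determine $j$. The fourth exceeds $4J$.

The vertices $1,2,3$, in this order, are the *roots* of the gadget, and its other vertices are *private*. A gadget is *full* if it meets all its quotas. Gluing a full gadget along its roots adds exactly $v_j$ vertices and $e_j$ edges. A *heavy* gadget is defined in the same way but has a complete core, and so has at least two more edges.

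A *sheet* is a loopless multigraph drawn in the oriented sphere, with half-tiles placed, preserving orientation, on some faces which are discs bounded by triangles. It is *blank* if no face is tiled. A colour gadget *fits* a tiled face if the half-tile has an arrow of that colour from the first root of the gadget to the second.

A *template* is a graph built in the following stages, with gadgets always glued along their roots.

1. Glue the underlying simple graphs of some sheets, one after another, along cliques of at most two vertices. The result is the *base*.
2. For each tiled face, glue a gadget of the type of its half-tile, with root $i$ at corner $i$. In each sheet at most one of these gadgets is heavy.
3. Glue any number of colour gadgets to triangles of the base. Colour gadgets are never heavy.
4. For each tiled face, optionally add one *intruder*. This is a new vertex $z$ adjacent to the three corners. It comes with one colour gadget, whose roots are $z$ and two of the corners in some order, and which does **not** fit the face.
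5. Glue *lumps* one after another. A lump is a planar graph, or a complete graph on fewer than $h$ vertices. It is glued along a clique of at most three vertices, none of which is private to a gadget.

Let $\mathcal A$ be the class of spanning subgraphs of templates.

**Lemma 8.** *The class $\mathcal A$ is minor-closed and closed under disjoint unions, and $K_{h+1}\notin\mathcal A$.*

*Proof.* The last two assertions are clear. Isolated vertices can be deleted from a template, and deleting any other vertex gives a spanning subgraph of a contraction. So it suffices to show that $G/uv\in\mathcal A$ for each template $G$ and edge $uv$.

If $u$ is an ear then $G/uv=G-u$ is a template. So suppose that neither end is an ear, and call a gadget *broken* if its core contains both $u$ and $v$.

When $G$ is built by gluing parts along cliques, $G/uv$ is built in the same way from the images of the parts. Lumps remain lumps. Sheets remain sheets after loops are deleted, and each tiled face with an unbroken gadget survives with its orientation. A broken core now has $h-1$ vertices. Complete it, and treat it and the triangles or edges formed by its ears as lumps, glued before the old lumps.

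It remains to deal with each intruder $z$. We use the first of the following cases that applies.

- If the half-tile gadget of its face is broken, draw $z$ in that face before contracting, so that $z$ becomes a base vertex.
- If $z$ is contracted into a corner, then it disappears, and its colour gadget is either broken or rooted on a triangle of the base.
- If its colour gadget is broken, treat the $K_4$ formed by $z$ and the corners as a lump, glued before the lumps described above.
- Otherwise $z$ is still an intruder.

We obtain a template containing $G/uv$ as a spanning subgraph. ∎

Let $S$ be a simple triangulation on at least four vertices with every face tiled. Define a template $G(S)$ as follows. Glue the full gadget of the appropriate type to each face, making exactly one of them heavy. For each matched edge, with its arrow from $a$ to $a'$, add a blank triangular sheet $aa'z$ with $z$ new. Glue to it a full gadget of the colour of the arrow, with roots $(a,a',z)$.

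**Lemma 9.** *The graph $G(S)$ is edge-maximal in $\mathcal A$.*

*Proof.* Let $G'$ be a template containing $G=G(S)$ as a spanning subgraph. We show that $G'=G$.

We first recover the gadgets. Let $\Gamma$ be a gadget of $G$, with core vertices $1,\dots,h$. Its core is 5-connected, and all gluings in $G'$ are along at most three vertices, so this core lies in a single part of $G'$. It is non-planar and has $h$ vertices, so that part is the core of a gadget $\Gamma'$.

The vertices $1$ and $2$ belong to $S$, and so lie in other cores too. Hence they are roots of $\Gamma'$, and at least one of $4,5$ is private in $\Gamma'$. It follows that every class 4 ear of $\Gamma$ is an ear of $\Gamma'$. There are more than $4J$ of these, so they have class 4 in $\Gamma'$, and both $4$ and $5$ are private there. Consequently every ear of $\Gamma$ is an ear of $\Gamma'$.

The four pairs $\{i,5\}$ are therefore the four pairs carrying ears in $\Gamma'$, and the roots of $\Gamma'$ are $1,2,3$ in some order. The first three quotas of $\Gamma$ are at most the correspondingly permuted quotas of $\Gamma'$. Both triples have sum $6J$, so equality holds. Thus $\Gamma'$ has the same type, ordered roots and ears as $\Gamma$.

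Every vertex lies in one of these gadgets. So $G'$ has no other gadgets, and its lumps add nothing. The vertices of $S$ are base vertices of $G'$, being roots of half-tile gadgets. Since $S$ is 3-connected it lies in a single sheet, and this sheet contains all the tiled faces, as two sheets cannot share a triangle. Hence the heavy gadget of $G$ is the only heavy gadget of $G'$, and no gadget has gained an edge.

Consider the vertex $z$ added at a matched edge $aa'$. Its gadget fits both tiled faces containing $a$ and $a'$, so $z$ is not an intruder in $G'$. Thus $z$ is a base vertex, and it remains to show that the base has gained no edge.

Add to the base of $G'$ a new vertex for each tiled face, joined to its three corners. The result is planar, since it is obtained by gluing planar graphs along at most two vertices at a time. It contains the triangulation $S^*$ formed from $S$ by adding a vertex in each face, so there is no extra edge between vertices of $S$. Each face of $S^*$ has exactly two corners in $S$. The vertex $z$ added at $aa'$ must be drawn in a face of $S^*$ with corners $a$ and $a'$, and no other vertex is drawn in that face. So $z$ has no further neighbour in the base. ∎

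## 5 Edge-maximal graphs: the lower bound

In this section we consider an arbitrary edge-maximal graph in $\mathcal A$. Such a graph is itself a template, and we first choose a convenient description of it.

If a sheet is glued along an edge, then its *parent* is the earliest sheet containing that edge, and it is a *child* of its parent. A sheet *carries* the stage 3 gadgets rooted on its triangles. A *stub* is a blank sheet, other than the first sheet, which is a triangle, has no child, and carries exactly one gadget.

**Lemma 10.** *Each edge-maximal graph $G\in\mathcal A$ with $v(G)\ge3$ has a description as a template in which:*

*(a) every sheet is a simple triangulation, and each but the first is glued along an edge;*

*(b) every lump adds at least three edges for each vertex that it adds;*

*(c) every non-blank sheet has a heavy gadget, and no two blank sheets share an edge;*

*(d) every blank sheet other than the first sheet has a child or carries a gadget;*

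*(e) if a stub is glued along a side of a tiled face of its parent, and that face has no intruder, then the gadget of the stub fits the face.*

*Proof.* By edge-maximality, any change of description which loses no edge still describes $G$.

We may assume that non-planar lumps are glued along triangles, by first gluing a triangle of such a lump as a separate lump. If the base has fewer than three vertices then there are no gadgets, and we can turn the first few lumps into sheets until it has at least three. Among the descriptions with at least three base vertices, choose one with the fewest base vertices.

*(a)* By doubling an edge of a sheet we can create an untiled face at either of its ends, in which further vertices and edges may be drawn. In this way, absorb the initial sheets into the one which brings the number of vertices to at least three. Now treat the sheets in order, discarding any which adds no vertex. If a later sheet is glued along fewer than two vertices, draw in it an edge of the earlier base containing those vertices.

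Add edges in the untiled faces of the current sheet, without creating loops, until it is connected and all faces have length at most three. Remove faces of length two by deleting parallel edges. If two parallel edges remain, cut the sphere along them, and close each half by identifying these two edges. This gives two smaller triangulations glued along an edge, and each tiled face survives in one of them. List first a half containing the edge along which the old sheet was glued. Repeating this gives (a).

*(b)* Before any lumps are glued, each clique of at most two non-private vertices lies in a triangle of non-private vertices, by (a). We maintain this property as the lumps are added. A planar lump can be enlarged to contain such a triangle through its gluing clique, and can then be triangulated. It now adds exactly three edges for each new vertex. A complete lump glued along a triangle adds at least as many.

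*(c)* If a non-blank sheet had no heavy gadget, we could make one heavy. If two blank sheets shared an edge, we could merge the later one into the earlier one and add an edge, since their union is planar but is not a triangulation.

*(d)* The new vertices of a childless sheet lie in no other sheet. So a sheet violating (d) could be turned into the first lump, reducing the number of base vertices.

*(e)* Otherwise we could turn the new vertex of the stub into an intruder in that face. This adds an edge to the third corner. ∎

From now on let $2<x<3$, and put
$$\varphi(v,e)=e-xv,\qquad \varphi(G)=\varphi(v(G),e(G)),\qquad \kappa=\frac{3-x}2,\qquad r_0=\frac{\min\{x-2,\,3-x\}}9 .$$
Suppose that, for some $r$ with $0<r\le r_0$,
$$\varphi(v_j,e_j)=x-2-r\quad\text{for every colour } j.\tag{5}$$
Define the weight of a half-tile $j$ by
$$\omega(j)=\varphi(v_j,e_j)+\kappa-\tfrac32r .\tag{6}$$

A simple triangulation $S$ with $f$ faces has $3f/2$ edges, and $\varphi(S)=\kappa f-2x$. In $G(S)$, the vertex and gadget added at a matched edge contribute $(2-x)+(x-2-r)=-r$. So if $S$ has $D$ unmatched edges, then
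$$\varphi(G(S))=\sum_{\text{faces}}\omega+rD+O(1),\tag{7}$$
where the implied constant does not depend on $S$. The next lemma is a converse.

**Lemma 11.** *Suppose that (5) holds, that $|\omega|\le r$, and that every partial tiling with $D$ unmatched edges has total weight at least $-rD$. Then $\varphi(G)\ge-2x$ for every edge-maximal $G\in\mathcal A$.*

*Proof.* We may assume that $v(G)\ge3$, and describe $G$ as in Lemma 10. Regard the first sheet as glued to an initial edge, which contributes $1-2x$ to $\varphi(G)$. By Lemma 10(b), the lumps make a non-negative contribution.

Let $\psi(S)$ be the contribution of a sheet $S$ together with its gadgets and intruders. If $S$ has $f$ faces then the sheet itself contributes $\kappa f-1$. Each ear contributes $2-x<0$, so a gadget contributes at least as much as a full one of its type. In particular, each colour gadget contributes at least $x-2-r>0$. We must show that $\sum_S\psi(S)\ge-1$.

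Every blank sheet has $\psi\ge-1$. A childless blank sheet other than the first sheet carries $g\ge1$ gadgets, so
$$\psi\ge\kappa f-1+g(x-2-r).$$
For a stub we have $f=2$ and $g=1$, and this bound equals $-r$. In all other cases it is non-negative, since $2\kappa\ge r$ and $x-2\ge2r$.

Let each stub take $r$ from its parent, and let each blank sheet with a child take $1$ from one child. By Lemma 10(c), only non-blank sheets pay, and at most one stub is glued along any edge. Every blank sheet now has a non-negative balance, except that the first sheet may have balance as low as $-1$.

Let $S$ be a non-blank sheet with $f$ faces, and with $\sigma$ stubs among its children. Its heavy gadget has at least two extra edges. These cover the term $-1$ in $\kappa f-1$ and any payment to its parent, and we do not count them again. So the balance of $S$ is at least
$$r\left(\tfrac32f-\sigma\right)+\sum_F\mu(F),$$
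where, for a face $F$, the term $\mu(F)$ is $\kappa-\frac32r$ plus the contribution of its half-tile gadget and of any intruder with its gadget. There are three cases.

- If $F$ is untiled, then $\mu(F)=\kappa-\frac32r\ge3r$.
- If $F$ has an intruder, then $\mu(F)\ge\omega+(3-x)+(x-2-r)\ge1-2r\ge3r$.
- Otherwise $\mu(F)$ is at least the weight $\omega$ of its half-tile.

Erase the half-tiles from the faces with intruders, and let $D$ be the number of unmatched edges in the resulting partial tiling. By Lemma 10(e), each unmatched edge either has none of the $\sigma$ stubs glued along it, or is a side of a face which is now untiled. Hence the balance of $S$ is at least $rD$ plus the total weight of this partial tiling. This is non-negative by hypothesis. ∎

## 6 Prescribing the density

In this section we prove Theorems 1, 2 and 3. We need two simple observations, which adapt arguments from Lemmas 6 and 9 of [9].

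**Observation 12.** *For each $\mathcal H$ there is a constant $C$ such that $M^-_{\mathcal H}(n+j)\le M^-_{\mathcal H}(n)+Cj$ for all $n,j\ge1$.*

To see this, add $j$ isolated vertices to an edge-maximal graph $G$ and extend to an edge-maximal graph. We use the observation only for classes closed under disjoint unions, and assert it only for those, so this first step stays in the class. No edge is added within $G$. The neighbours in $G$ of a new vertex form a clique, since otherwise a contraction would add an edge to $G$. Cliques have bounded size, and the new vertices span $O(j)$ edges by Mader's theorem.

**Observation 13.** *If the bounds in Theorem 1 can be achieved for $x$, then they can be achieved for $x+1$.*

Given a minor-closed class $\mathcal B$, consider the minor-closed class of graphs which lie in $\mathcal B$ after deleting at most one vertex. Each of its edge-maximal graphs is obtained by adding a dominating vertex to an edge-maximal $G\in\mathcal B$. Conversely, every graph so obtained is edge-maximal: after adding an edge $e$ and deleting any vertex, it still contains a copy of $G+e$. So the new minimum on $n$ vertices is $n-1$ plus the old minimum on $n-1$ vertices.

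*Proof of Theorem 1.* Starting from the class of forests, Observation 13 deals with integer $x$. It also reduces the remaining cases to $2<x<3$. The classes below are closed under disjoint unions, so their excluded minors are connected.

**Case 1: $x$ is irrational.** Then $\varphi(\mathbb Z^2)$ is dense in $\mathbb R$. Fix $\mathbf a\in\mathbb Z^2$ with $0<\eta:=\varphi(\mathbf a)\le r_0/400$.

Let $V=2^{6p}$. In time polynomial in $p$ we can compute a vector $\mathbf w_p\in\mathbb Z^2$ with first coordinate $5V$ and $|\varphi(\mathbf w_p)|\le1$. The sequence $\alpha_p=-\varphi(\mathbf w_p)/\eta$ satisfies the hypothesis of Lemma 4. Take $p$ large, and let $\tau$ be the resulting tile set.

By adding vectors from a fixed finite set to $(V,\lfloor xV\rfloor)$, we can choose $\mathbf u_0,\mathbf u_1\in\mathbb Z^2$ such that
$$\varphi(\mathbf u_0)=x-2-r\ \text{ with }\ r_0/2\le r\le r_0,\qquad \left|\varphi(\mathbf u_1)+\kappa-\tfrac32r\right|\le\eta .$$
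Give every colour the size $\mathbf u_0$ and every lower half-tile the size $\mathbf u_1$. Give the upper half-tile $t^+$ the size
$$\mathbf w_p+\mathrm{val}(t)\,\mathbf a-\mathbf u_1-3\mathbf u_0-(4,9).$$
All the sizes have the form $(V+O(1),\,xV+O(1))$, with constants independent of $p$, and there are $J\le7\cdot2^{5p}=o(V)$ types. So (4) holds with $h=\lceil2\sqrt V\rceil$ once $p$ is large. Fix such a $p$, and let $\mathcal H$ be the finite set of excluded minors of the class $\mathcal A$.

By (6),
$$\omega(t^-)+\omega(t^+)=\varphi(\mathbf w_p)+\eta\,\mathrm{val}(t)-3(x-2-r)-(9-4x)+2\kappa-3r=\eta\,(\mathrm{val}(t)-\alpha_p).$$
Since $|\omega(t^-)|\le\eta$, we have $|\omega|\le4\eta$. As $200\eta\le r$, Lemmas 7 and 11 give $M^-_{\mathcal H}(n)\ge xn-2x$.

For the upper bound, let $n$ be large, and take a tiling from Lemma 4(b) of side at least $n$. Cut its bottom-left $b\times b$ subsquare into half-tiles, join a new vertex to the whole boundary, and tile the $4b$ new faces arbitrarily. This gives a tiled simple triangulation $S_b$, with $O(b)$ unmatched edges and total weight at most $O(b)$.

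By Lemma 9 and (7), the graph $G_b=G(S_b)$ is edge-maximal and $\varphi(G_b)\le O(b)$. Also $v(G_b)\ge b^2$ and $v(G_{b+1})-v(G_b)=O(b)$. So for some $b\le\sqrt n$ we have $0\le n-v(G_b)=O(\sqrt n)$, and Observation 12 gives $M^-_{\mathcal H}(n)\le xn+O(\sqrt n)$.

**Case 2: $x$ is rational.** Choose a large $V$ with $xV$ an integer, put $h=\lceil2\sqrt V\rceil$, and use a single type of size $(V-3,\,xV-3)$. Its full gadget $\Gamma$ has $\varphi(\Gamma)=0$.

Consider the disjoint unions of any number of non-heavy gadgets and one graph built from lumps alone, and let $\mathcal B$ be the class of their spanning subgraphs. This class is minor-closed, since a broken gadget turns into lumps as in Lemma 8.

In an edge-maximal graph of $\mathcal B$, each gadget has $\varphi\ge0$. The part built from lumps has $\varphi\ge-2x$, by Lemma 11 applied with no types. On the other hand, a disjoint union of copies of $\Gamma$ is edge-maximal. Indeed, in any larger union of the above form each core must lie in a gadget component, which then equals that copy of $\Gamma$. By Observation 12, the minimum number of edges is $xn+O(1)$. ∎

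*Proof of Theorem 2.* Choose $x\in(2,3)$ with $x+y$ rational, and take $\mathcal H$ from Theorem 1. By (1), $\mathrm{limp}(\mathcal H)=\Delta_{\mathcal H}-x$. ∎

We have not shown how to compute the excluded minors of $\mathcal A$. The last proof avoids this by finding suitable excluded minors with the help of a halting oracle.

*Proof of Theorem 3.* For a Turing machine $Q$, let $I_Q$ be the set of times $j\ge1$ at which $Q$ produces an output, and put
$$x_Q=\frac94+\sum_{j\in I_Q}2^{-j^2}.$$
This number lies in $(2,3)$, is polynomial-time computable, and is rational exactly when $I_Q$ is finite. Finiteness of $I_Q$ is a $\Sigma_2$-complete problem, and so cannot be decided even with an oracle for the halting problem.

Given $Q$ and this oracle, search through the pairs $(\mathcal H,C)$, where $\mathcal H$ is a finite set of connected graphs and $C\in\mathbb N$, for one such that
$$|M^-_{\mathcal H}(n)-x_Qn|\le C\sqrt n\quad\text{for all }n.$$
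A failure of this condition can be detected in finite time, so the oracle decides the condition. By Theorem 1 the search ends. For the set $\mathcal H$ that it finds, (1) shows that $\mathrm{limp}(\mathcal H)$ is rational exactly when $I_Q$ is finite. An algorithm as in the theorem would therefore let the oracle decide whether $I_Q$ is finite, a contradiction. ∎

## 7 Concluding remarks and open problems

Large treewidth is essential in Theorem 1. Edge-maximality in $\mathrm{Ex}(\mathcal H)$ is expressible in monadic second-order logic. So, by Courcelle's extension of Parikh's theorem (see [4]), the pairs $(v(G),e(G))$ arising from edge-maximal graphs of treewidth at most $k$ form a semilinear set. If there are infinitely many such graphs, their least limiting density is therefore rational. Thus for irrational $x$ no edge-maximal graphs of bounded treewidth attain the density $x$, whereas bounded pathwidth always suffices for $\Delta_{\mathcal H}$. Universality and undecidability have recently been studied in hypergraph Turán theory as well [7], but here they occur within a well-quasi-order.

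We have no control over the number of excluded minors, and we have not made them 2-connected. Can $M^-_H(n)/n$ have an irrational limit for a single graph $H$? Can the limit be irrational when all the excluded minors are 2-connected, the case in which it was shown to exist in [9]?

Our construction needs $x>2$, so that a colour gadget glued to an existing triangle increases $\varphi$. Are all limits of $M^-_{\mathcal H}(n)/n$ below $2$ rational?

Finally, Theorem 3 concerns the arithmetic nature of $\mathrm{limp}(\mathcal H)$. Can one decide from $\mathcal H$ whether $\mathrm{limp}(\mathcal H)=0$, or whether $\mathrm{gap}_{\mathcal H}(n)=0$ for all $n$?

## References

[1] M. Aires, Saturation numbers for minors, arXiv:2012.03155.

[2] B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, *J. Comput. System Sci.* 78 (2012), 731–764.

[3] D. Eppstein, Densities of minor-closed graph families, *Electron. J. Combin.* 17 (2010), R136.

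[4] E. Fischer and J. A. Makowsky, On spectra of sentences of monadic second order logic with counting, *J. Symbolic Logic* 69 (2004), 617–640.

[5] R. Kapadia and S. Norin, Densities of minor-closed graph classes are rational, arXiv:2009.13482.

[6] J. Kari, A small aperiodic set of Wang tiles, *Discrete Math.* 160 (1996), 259–264.

[7] H. Li and X. Liu, Turing universality, computability, and incompleteness in hypergraph Turán theory, arXiv:2609.04295.

[8] W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Math. Ann.* 174 (1967), 265–268.

[9] C. McDiarmid and M. Przykucki, On the purity of minor-closed classes of graphs, arXiv:1608.08623.

[10] J. Miękisz, Stable quasicrystalline ground states, *J. Stat. Phys.* 88 (1997), 691–711.

[11] N. Robertson and P. D. Seymour, Graph minors XX: Wagner's conjecture, *J. Combin. Theory Ser. B* 92 (2004), 325–357.

[12] J. D. Watson and T. S. Cubitt, Computational complexity of the ground state energy density problem, arXiv:2107.05060.
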